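\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathsf D}
\newcommand{\rmD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Geodesic $\lambda$-convexity for reaction--diffusion systems:\\
a characterization for affine Onsager operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study transport--reaction distances for $n$ species on the torus whose mobilities are affine in the densities. They extend the Hellinger--Kantorovich distance by allowing mass to be converted between species.

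For smooth superlinear internal energies with finite derivative at the vacuum, we give explicit necessary and sufficient conditions for geodesic $\lambda$-convexity. Convexity excludes cross-diffusion and catalysis and forces the conversion matrix to be of Markov type. It then reduces to two pointwise matrix inequalities. The same conditions characterize the existence of an EVI gradient flow, which solves the reaction--diffusion system for measure initial data.

The criterion is met by coupled degenerate systems with arbitrary, unequal diffusion constants, including systems with nonlinear mass-action reactions. We find the optimal $\lambda$ for linear conversion and the sharp range of porous medium exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

Mielke \cite{Mie11} showed that reaction--diffusion systems with detailed balance are formally gradient flows,
\begin{equation}\label{eq:RDS}
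\partial_t u=-\K(u)E'(u),\qquad \K(u)\xi=-\dv\big(M(u)\nabla\xi\big)+H(u)\xi .
\end{equation}
Here $u=(u_1,\dots,u_n)$ is the vector of densities and $E'$ is the gradient of an energy density $E$. The Onsager operator $\K$ induces a distance. Liero and Mielke \cite{LM13} began the study of when $\E(u)=\int E(u)\dd x$ is geodesically $\lambda$-convex for this distance. This is the property on which contraction and approximation results for gradient flows rest \cite{AGS08,MS20}.

For one species without reaction the answer is McCann's condition \cite{McC97}. For one species with $M(u)=\alpha u$ and $H(u)=\beta u$, the distance is the Hellinger--Kantorovich distance \cite{CPSV18,KMV16,LMS16,LMS18}. In this case Liero, Mielke and Savar\'e \cite{LMS23} characterized convexity by a $2\times2$ matrix inequality, and the corresponding flows were constructed in \cite{LaM26,Las26}.

Much less is known for systems. The reacting system treated in \cite{LM13} is linear and has a common diffusion constant. The coupled examples of Zinsl and Matthes \cite{ZM15} are small perturbations of the heat equation, in one dimension and without reaction. In the product Wasserstein distance, coupling through the energy destroys convexity \cite{BMZ23}. To our knowledge, no necessary and sufficient condition was available for a class of distances in which species react with each other. We give one for Onsager operators that are affine in $u$.

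\subsection{The characterization}

Let $\T=\R^d/\mathbb Z^d$ and $U=(0,\infty)^n$. Suppose that $M$ is affine, symmetric and positive definite on $U$, and that an absent species has no flux: the $i$-th row of $M(u)$ vanishes if $u_i=0$. Then $M(u)=\operatorname{diag}(\alpha_iu_i)$. We therefore consider
\begin{equation}\label{eq:K}
(\K(u)\xi)_i=-\dv\big((\delta_i+\alpha_iu_i)\nabla\xi_i\big)+(H(u)\xi)_i,
\qquad H(u)=L+\sum_{k=1}^n u_kH_k ,
\end{equation}
where $\alpha_i>0$ and $L,H_1,\dots,H_n$ are arbitrary symmetric positive semidefinite matrices. The characterization concerns $\delta=0$. We carry along constants $\delta_i\ge0$ in order to add linear diffusion in Theorem~\ref{th:KPP}.

The induced distance $\D$ is defined in Section~\ref{s:dist}. The space $Z=\ker H(u)$ is the same for all $u\in U$ and describes the conservation laws. For each $\bar u\in U$, the distance is finite on
\[
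X_{\bar u}=\{\mu\in\mathcal M(\T)^n:\ \mu(\T)-\bar u\perp Z\},
\]
where $\mathcal M(\T)$ denotes the finite nonnegative measures. We assume throughout that
\begin{equation}\label{eq:E}
E\in C^1(\overline U)\cap C^\infty(U),\quad \rmD^2E>0\text{ on }U,\quad E(0)=0,\quad
\lim_{|u|\to\infty}E(u)/|u|=\infty .
\end{equation}
Set $\E(\mu)=\int E(u)\dd x$ if $\mu=u\dd x$, and $\E(\mu)=\infty$ otherwise. The $\lambda$-convexity inequality along a geodesic $(\mu^s)_{s\in[0,1]}$ is
\begin{equation}\label{eq:cvx}
\E(\mu^s)\le(1-s)\E(\mu^0)+s\E(\mu^1)-\tfrac\lambda2s(1-s)\D^2(\mu^0,\mu^1).
\end{equation}
An $\mathrm{EVI}_\lambda$ flow is a continuous semigroup $S_t$ such that
\begin{equation}\label{eq:EVI}
\frac{e^{\lambda(t-s)}}2\D^2(S_t\mu,\nu)-\frac12\D^2(S_s\mu,\nu)
\le\big(\E(\nu)-\E(S_t\mu)\big)\int_0^{t-s}e^{\lambda r}\dd r
\end{equation}
for all $0\le s<t$, all $\mu$, and all $\nu$ of finite energy.

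The criterion involves the structural condition
\begin{equation}\label{eq:sep}
E(u)=\sum_iE_i(u_i)\ \text{ with }E_i(0)=0,\qquad H_k=\beta_k\,e_k\otimes e_k\ \text{ with }\beta_k\ge0 .
\end{equation}
When it holds, put $P_i=u_iE_i'-E_i$ and $p_i=E_i'-E_i'(0)$, and define two quadratic forms in $\theta\in\R^n$ and $(a,\eta)\in\R^{2n}$:
\begin{align}
G_u(\theta)&=\sum_i\alpha_i\Big\{\Big[\beta_i\big(\tfrac32u_iE_i'-E_i\big)-\tfrac12(LE')_i-\lambda u_i\Big]\theta_i^2+p_i\theta_i(L\theta)_i\Big\},\label{eq:G}\\
B_u(a,\eta)&=\sum_i\Big\{E_i''\big(u_i(a_i+b_i)+c_i\big)^2-\tfrac{d-1}dP_ia_i^2-P_ia_ib_i+\tfrac12u_iE_i'b_i^2\notag\\
&\hspace{16mm}+(E_i'b_i-p_ia_i)c_i-\tfrac12(LE')_i\,b_i\eta_i\Big\}-\lambda\,\eta\cdot H(u)\eta ,\label{eq:B}
\end{align}
where $b_i=\beta_i\eta_i$ and $c=L\eta$.

\begin{theorem}[Geodesic $\lambda$-convexity for systems]\label{th:main}
Let $d,n\ge1$, $\delta=0$, $\lambda\in\R$, and assume \eqref{eq:E}. The following are equivalent.
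\begin{enumerate}
\item[(i)] In every $X_{\bar u}$, any two points of finite energy are joined by a geodesic satisfying \eqref{eq:cvx}.
\item[(ii)] In every $X_{\bar u}$, every geodesic satisfies \eqref{eq:cvx}.
\item[(iii)] On every $X_{\bar u}$, the functional $\E$ has an $\mathrm{EVI}_\lambda$ flow.
\item[(iv)] Condition \eqref{eq:sep} holds, and $G_u\ge0$ and $B_u\ge0$ for all $u\in U$.
\end{enumerate}
In this case the trajectories of the flow solve \eqref{eq:RDS} in distributions on $(0,\infty)\times\T$, and
\begin{equation}\label{eq:Markov}
L_{ij}\le0\ \text{ for }i\ne j,\qquad (LE'(0))_i\le0\ \text{ for all }i .
\end{equation}
\end{theorem}

For $n=1$, $L=0$ and $\lambda=0$, the matrix of $B_u$ in the variables $(a,b)$ is the matrix $\mathbb B$ of \cite{LMS23}. For $n\ge2$, convexity determines the structure of the system. There is no cross-diffusion, the reaction mobility of one species does not depend on another, and the reactions are cooperative. For example, if $L=\gamma\otimes\gamma$ with the stoichiometric vector $\gamma=(1,1,-1)$ of $X_1+X_2\rightleftharpoons X_3$, then no energy satisfying \eqref{eq:E} is $\lambda$-convex for any $\lambda$.

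\subsection{Applications}

The remaining systems can be strongly coupled, and their diffusion constants need not be equal or close. Let $q_{ij}\ge0$ be the rates of a Markov chain with detailed balance $w_iq_{ij}=w_jq_{ji}$, $w\in U$. For $r\ge0$ consider
\begin{equation}\label{eq:KPP}
\partial_tu_i=\frac1{w_i}\Delta\Big(\delta_iu_i+\frac{\alpha_i}2u_i^2\Big)+r\,u_i\Big(1-\frac{u_i}{w_i}\Big)+\sum_{j\ne i}(q_{ji}u_j-q_{ij}u_i).
\end{equation}
This describes flow in several porous layers if $r=0$, and Fisher--KPP growth with mutation if $r>0$. It has the form \eqref{eq:RDS}, \eqref{eq:K}, \eqref{eq:sep} with
\begin{equation}\label{eq:KPPdata}
E_i=\frac{u_i^2}{2w_i}-u_i,\qquad\beta_i=r,\qquad (L\xi)_i=\sum_{j\ne i}w_iq_{ij}(\xi_i-\xi_j).
\end{equation}

\begin{theorem}[Arbitrary diffusion constants]\label{th:KPP}
For all $\alpha_i>0$ and $\delta_i\ge0$, the energy in \eqref{eq:KPPdata} is $\lambda$-convex along every geodesic and has an $\mathrm{EVI}_\lambda$ flow solving \eqref{eq:KPP}, where
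\[
\lambda=\min\Big\{\lambda_*-\frac r2,\,-r\Big\},\qquad
\lambda_*=\frac12\min_i\sum_{j\ne i}q_{ij}\Big(1-\frac{\alpha_i}{\alpha_j}\Big)\le0 .
\]
If $r=0$ and $\delta=0$, the constant $\lambda=\lambda_*$ is optimal.
\end{theorem}

We call $\E$ \emph{semiconvex} if Theorem~\ref{th:main}(ii) holds for some $\lambda$. Put
\[
\lambda_i=\frac12\sum_jL_{ij}\frac{\alpha_i}{\alpha_j},\qquad
m_*=1+\frac2{3+\sqrt{9+16/d}}\in\Big[\frac54,\frac43\Big).
\]

\begin{theorem}[Power laws]\label{th:power}
Let $\delta=0$ and assume \eqref{eq:sep} with $E_i=\vartheta_iu_i^{m_i}/m_i$, $\vartheta_i>0$, $m_i>1$.
\begin{enumerate}
\item[(a)] Let $\beta=0$, $L_{ii}>0$, and $L_{ij}\le0$ for $i\neq j$. Then $\E$ is semiconvex if and only if every $i$ satisfies $m_i\ge m_*$ and either $\lambda_i\ge0$ or $m_i=2$.
\item[(b)] Let $\beta_i>0$ and $m_i\ge2$ for all $i$. Then $\E$ is semiconvex if and only if $L_{ij}\le0$ for all $i\ne j$.
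\end{enumerate}
\end{theorem}

This covers networks of mass-action reactions $k_iX_i\rightleftharpoons k_jX_j$ with rates proportional to $u_i^{k_i}-u_j^{k_j}$. One takes $E_i'=u_i^{k_i}/k_i$ and lets $L$ be a positive combination of the matrices $\gamma\otimes\gamma$ with $\gamma=k_ie_i-k_je_j$. For instance, the dimerization system
\[
\partial_tu_1=\tfrac{\alpha_1}3\Delta u_1^3-\tfrac{\beta_1}2u_1^3-2(u_1^2-u_2),\qquad
\partial_tu_2=\tfrac{\alpha_2}2\Delta u_2^2-\beta_2u_2^2+(u_1^2-u_2)
\]
is an EVI flow for all positive $\alpha_i,\beta_i$. If $\beta=0$, its energy is semiconvex exactly when $\alpha_1\le2\alpha_2$.

\subsection{Method and scope}

For $L\ne0$ we have no cone or Monge formulation, so the Lagrangian proof of \cite{LMS23} is not available. We use instead the Eulerian method of Otto--Westdickenberg and Daneri--Savar\'e \cite{OW05,DS08}, which was formulated for Onsager operators in \cite{LM13}.

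Two facts lead to an exact criterion. First, under \eqref{eq:sep} all derivatives of $u$ can be removed from the second variation, despite the coupling. This extends the formal scalar computation in \cite[Sec.~6]{LMS23}. Second, kinks of the potential $\xi$ cost nothing if they lie in a thin layer of almost vanishing density. This turns an integral inequality into a pointwise one. The use of oscillations to exclude coupled energies is related to \cite{BMZ23}; see also \cite{ZM15}.

The results are restricted to the torus, to affine mobilities, and to energies satisfying \eqref{eq:E}. They do not cover the Boltzmann entropy or the logarithmic-mean mobilities of \cite{Mie11}. In the case $n=1$, $L=0$, the paper \cite{LMS23} also treats convex domains and nonsmooth energies, which we do not.

\begin{center}
\textbf{Main notation}\\[1mm]
\begin{tabular}{ll}
$\mu_i$, $\mu^s$ & species $i$, and point $s$ on a curve\\
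$\LL$, $\Gamma_k$, $N_\mu$ & constant part of $\K$ and quadratic forms, \eqref{eq:N}\\
$\A$, $\D$ & action and distance, \eqref{eq:action}\\
$Q_u(\xi)$ & second variation of $\E$, \eqref{eq:Q}\\
$G_u$, $B_u$ & forms in the criterion, \eqref{eq:G} and \eqref{eq:B}
\end{tabular}
\end{center}

\section{The transport--reaction distance}\label{s:dist}

The construction follows \cite{DNS09}. Scalar distances with constant reaction mobility appear in \cite{MRSS15,LLLO21}, and other vector-valued distances in \cite{CGT18}.

For $\varphi\in C^\infty(\T;\R^n)$ let $(\LL\varphi)_i=-\delta_i\Delta\varphi_i+(L\varphi)_i$ and
\begin{equation}\label{eq:N}
\begin{gathered}
\Gamma_0(\varphi)=\sum_i\delta_i|\nabla\varphi_i|^2+\varphi\cdot L\varphi,\qquad
\Gamma_k(\varphi)=\alpha_k|\nabla\varphi_k|^2+\varphi\cdot H_k\varphi\quad(1\le k\le n),\\
N_\mu(\varphi)=\sum_{k=0}^n\int\Gamma_k(\varphi)\dd\mu_k,\qquad\text{where }\mu_0:=\mathrm dx .
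\end{gathered}
\end{equation}
We write $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ and use the same letters for the associated bilinear forms. Thus $N_u(\xi,\varphi)=\langle\K(u)\xi,\varphi\rangle$. For a weakly continuous curve in $\mathcal M(\T)^n$ define
\begin{equation}\label{eq:action}
\begin{gathered}
\ell_\mu(\varphi)=\langle\mu^1,\varphi^1\rangle-\langle\mu^0,\varphi^0\rangle-\int_0^1\langle\mu^s,\partial_s\varphi^s\rangle\dd s,\\
\A(\mu)=\sup\Big\{2\ell_\mu(\varphi)-\int_0^1N_{\mu^s}(\varphi^s)\dd s:\ \varphi\in C^\infty([0,1]\times\T;\R^n)\Big\}.
\end{gathered}
\end{equation}
Let $\D^2(\mu^0,\mu^1)$ be the infimum of $\A$ over curves with these endpoints.

Each $\Gamma_k$ is a nonnegative quadratic form in $(\varphi,\nabla\varphi)$. By the Riesz theorem, $\A(\mu)$ is the minimum of $\sum_k\iint\Gamma_k(W_k)\dd\mu_k^s\dd s$ over fields $W_0,\dots,W_n$ such that
\[
\ell_\mu(\varphi)=\sum_{k=0}^n\iint\Gamma_k\big(W_k,(\varphi,\nabla\varphi)\big)\dd\mu^s_k\dd s\qquad\text{for all }\varphi .
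\]
This is the usual dynamic formulation with a continuity equation with sources. It can be restricted to subintervals and concatenated. In particular, running through $\mu$ on $[0,\tau]$ and then through $\nu$ on $[\tau,1]$ gives the action
\begin{equation}\label{eq:concat}
\A(\mu)/\tau+\A(\nu)/(1-\tau).
\end{equation}

\begin{proposition}[Metric properties]\label{pr:metric}
Let $\bar u\in U$ and $X=X_{\bar u}$.
\begin{enumerate}
\item[(1)] $(X,\D)$ is a complete geodesic space. The function $\D^2$ is jointly convex and weakly lower semicontinuous, and $\D$-convergence implies weak convergence.
\item[(2)] A midpoint of $\mu^0$ and $\mu^1$ is the value at $s=\frac12$ of a minimizer of $\A$ with these endpoints.
\item[(3)] For a smooth positive curve $u$ in $X$ there is a smooth $\xi$ with $\partial_su=\K(u)\xi$, and $\A(u)=\int_0^1N_{u^s}(\xi^s)\dd s$.
\end{enumerate}
\end{proposition}

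\begin{proof}
For $\varphi$ independent of time we have
\begin{equation}\label{eq:equi}
|\langle\mu^t-\mu^s,\varphi\rangle|^2\le\A(\mu)\int_s^tN_{\mu^r}(\varphi)\dd r .
\end{equation}
Constant $\varphi\in Z$ show that curves of finite action stay in $X$. The choice $\varphi=(1,\dots,1)$ bounds their mass in terms of the action and the initial mass. Hence \eqref{eq:equi} gives weak equicontinuity, and shows that $\D$ separates points and controls weak convergence.

As a supremum of continuous affine functionals, $\A$ is convex and lower semicontinuous under pointwise weak convergence with bounded mass. By the Arzel\`a--Ascoli theorem, minimizers exist and $\D^2$ is convex and weakly lower semicontinuous. Completeness follows from lower semicontinuity and weak compactness. Formula \eqref{eq:concat} gives the triangle inequality and (2). Together with the equality case of the Cauchy--Schwarz inequality, it shows that minimizers are geodesics.

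It remains in (1) to show that $\D$ is finite. Pure transport gives
\begin{equation}\label{eq:W}
\D^2(\mu,\nu)\le\sum_i\alpha_i^{-1}W_2^2(\mu_i,\nu_i)\qquad\text{if }\mu(\T)=\nu(\T).
\end{equation}
So $\mu$ has finite distance from the constant density $m=\mu(\T)$. Along the curve $m+s^2(\bar u-m)$ we have $H\ge s^2H(\bar u)$. Its action is finite because $\bar u-m$ lies in the range of $H(\bar u)$.

Finally, $\K(u)$ is symmetric and elliptic, and its kernel consists of the constants in $Z$. Thus $\K(u)\xi=\partial_su$ has a unique solution with $\int\xi\perp Z$, which depends smoothly on all parameters. The supremum in \eqref{eq:action} is attained at $\varphi=\xi$.
\end{proof}

Let $\varrho_\kappa$ be a standard mollifier with support of radius $\kappa<1$, and set
\[
R_\kappa\mu=(1-\kappa)\varrho_\kappa*\mu+\kappa\bar u .
\]
This is a smooth positive element of $X$.

\begin{lemma}[Regularization]\label{le:reg}
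For $\mu\in X$ we have $\D(R_\kappa\mu,\mu)\to0$ as $\kappa\to0$, and $\E(R_\kappa\mu)\le(1-\kappa)\E(\mu)+\kappa E(\bar u)$. For every curve $(\mu^s)$ in $X$ there is a smooth positive curve from $R_\kappa\mu^0$ to $R_\kappa\mu^1$ with action at most $(1+2\kappa)\A(\mu)$ and energy at most $\max\{\sup_s\E(\mu^s),E(\bar u)\}$.
\end{lemma}

\begin{proof}
Convexity of $\D^2$ and \eqref{eq:W} give $\D^2(R_\kappa\mu,\mu)\le C\kappa^2+\kappa\D^2(\bar u,\mu)$. Given a curve, extend it constantly outside $[0,1]$, mollify in $s$ at scale $\kappa$, apply $R_\kappa$, and rescale $[-\kappa,1+\kappa]$ to $[0,1]$. The bounds follow from \eqref{eq:concat} and from the convexity and translation invariance of $\A$ and $\E$.
\end{proof}

\section{Geodesic curves and the second variation}

\subsection{Short geodesics and the Hamilton--Jacobi system}

Because $\K$ is affine, the equation for the potential in the geodesic system
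\begin{equation}\label{eq:geo}
\partial_su=\K(u)\xi,\qquad\partial_s\xi=-\tfrac12\Gamma(\xi)
\end{equation}
does not contain $u$. Along a smooth solution, $\frac{\mathrm d}{\mathrm ds}\E(u)=N_u(E'(u),\xi)$. Differentiating once more gives
\begin{equation}\label{eq:Q}
\begin{gathered}
\frac{\mathrm d^2}{\mathrm ds^2}\E(u)=Q_u(\xi):=\int\Big(v\cdot\rmD^2E(u)v+v\cdot g-\tfrac12f\cdot\Gamma(\xi)\Big)\dd x,\\
v=\K(u)\xi,\qquad f=\K(u)E'(u),\qquad g=\Gamma(E'(u),\xi).
\end{gathered}
\end{equation}

\begin{lemma}[Convexity implies the Hessian inequality]\label{le:short}
Condition (i) of Theorem~\ref{th:main} implies
\begin{equation}\label{eq:Hess}
Q_u(\xi)\ge\lambda N_u(\xi)\qquad\text{for all }u\in C^\infty(\T;U),\ \xi\in C^\infty(\T;\R^n).
\end{equation}
\end{lemma}

\begin{proof}
We first solve \eqref{eq:geo} for small $|s|$ with the given data at $s=0$. Adding the unknowns $\theta_k=\nabla\xi_k$ leads to
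\[
(\partial_s+\alpha_k\theta_k\cdot\nabla)\xi_k=\tfrac12\alpha_k|\theta_k|^2-\tfrac12\xi\cdot H_k\xi,\qquad
(\partial_s+\alpha_k\theta_k\cdot\nabla)\theta_k=-\sum_j(H_k\xi)_j\theta_j .
\]
This system is symmetric hyperbolic, so it has a smooth local solution \cite{Kat75}. The differences $\theta_k-\nabla\xi_k$ solve a homogeneous linear transport system and remain zero. The equation for $u$ is then a linear transport system, and its solution stays positive for small $|s|$.

Work on a short interval $[-\tau,\tau]$ instead of $[0,1]$. For every curve $\mu$ with the same endpoints as $u$, the equation for $\xi$ gives
\[
2\ell_\mu(\xi)-\int N_{\mu^s}(\xi^s)\dd s
=2\langle u^\tau,\xi^\tau\rangle-2\langle u^{-\tau},\xi^{-\tau}\rangle-\iint\Gamma_0(\xi)\dd x\dd s .
\]
The right-hand side does not depend on $\mu$ and equals the action of $u$. So $u$ is a minimizer. For any other minimizer $\mu$, the supremum in \eqref{eq:action} is also attained at $\xi$. Subtracting the two Euler--Lagrange equations yields
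\[
\int\big\langle\mu^s-u^s,\ \partial_s\varphi+\Gamma(\xi,\varphi)\big\rangle\dd s=0\qquad\text{for all smooth }\varphi .
\]
The linear system $\partial_s\varphi+\Gamma(\xi,\varphi)=\phi$ is solvable for every smooth $\phi$, so $\mu=u$. By Proposition~\ref{pr:metric}(2), $u^0$ is the only midpoint of $u^{-\tau}$ and $u^\tau$. Moreover, $\D^2(u^{-\tau},u^\tau)=4\tau^2N_{u^0}(\xi^0)+o(\tau^2)$. Apply \eqref{eq:cvx} at the midpoint and let $\tau\to0$.
\end{proof}

\subsection{Removing the derivatives of the density}

\begin{proposition}[Second variation]\label{pr:Q}
Assume \eqref{eq:sep}, and put $a_i=-\alpha_i\Delta\xi_i$, $b_i=\beta_i\xi_i$, $c=\LL\xi$. Then
\begin{align}
Q_u(\xi)=\sum_i\int\Big\{&E_i''\big(u_i(a_i+b_i)+c_i\big)^2+P_i\big(\alpha_i^2|\rmD^2\xi_i|^2-a_i^2-a_ib_i\big)\notag\\
&+\tfrac12u_iE_i'b_i^2+(E_i'b_i-p_ia_i)c_i+\alpha_i\beta_i\big(\tfrac32u_iE_i'-E_i\big)|\nabla\xi_i|^2\label{eq:Qsep}\\
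&+\alpha_ip_i\nabla c_i\cdot\nabla\xi_i-\tfrac12E_i'\,(\LL\Gamma(\xi))_i\Big\}\dd x .\notag
\end{align}
In particular, if $\delta=0$, then $Q_u(\xi)-\lambda N_u(\xi)=\int\Phi(u,\xi)\dd x$ with
\begin{equation}\label{eq:Phi}
\Phi(u,\xi)=\sum_{l=1}^dG_u(\partial_l\xi)+B_u(a,\xi)+\sum_i\alpha_i^2P_i\Big|\rmD^2\xi_i-\frac{\Delta\xi_i}dI\Big|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $i$ and put $y=u(a+b)+c$. Then $v=y-\alpha\nabla u\cdot\nabla\xi$ and $E''v+g=E''y+E'b$. Since $P'=uE''$ and $p'=E''$,
\[
v(E''v+g)=E''y^2+E'by-\alpha\nabla\xi\cdot\big((a+b)\nabla P+c\nabla p+b\nabla E\big).
\]
Integration by parts replaces the last term by
\[
P\big(\alpha\nabla(a+b)\cdot\nabla\xi-a(a+b)\big)+p\big(\alpha\nabla c\cdot\nabla\xi-ac\big)+E\big(\alpha\beta|\nabla\xi|^2-ab\big).
\]
Next, $f=-\alpha\Delta P+\beta uE'+\LL E'$. After summation and integration, $-\frac12f\Gamma$ can therefore be replaced by
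\[
\tfrac\alpha2P\Delta\Gamma-\tfrac12uE'\big(\alpha\beta|\nabla\xi|^2+b^2\big)-\tfrac12E'\LL\Gamma .
\]
Bochner's formula gives $\frac\alpha2\Delta\Gamma=\alpha^2|\rmD^2\xi|^2-\alpha\nabla a\cdot\nabla\xi+\alpha\beta|\nabla\xi|^2-ab$. The terms with $\nabla a$ cancel, and $P=uE'-E$ yields \eqref{eq:Qsep}. Formula \eqref{eq:Phi} follows from the symmetry of $L$ and the splitting of $\rmD^2\xi_i$ into trace and trace-free parts.
\end{proof}

\section{Discussion of the convexity conditions}\label{s:disc}

\begin{lemma}[Markov property]\label{le:Markov}
Assume \eqref{eq:sep}. If $G_u\ge0$ for all $u\in U$, then \eqref{eq:Markov} holds.
\end{lemma}

\begin{proof}
For $j\ne i$, the only term of $G_u(e_i)$ that depends on $u_j$ is $-\frac12\alpha_iL_{ij}E_j'(u_j)$. Since $E_j'(u_j)\to\infty$ as $u_j\to\infty$, we get $L_{ij}\le0$. Letting $u\to0$ in $G_u(e_i)\ge0$ gives the second condition.
\end{proof}

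Suppose from now on in this section that $L_{ij}\le0$ for $i\ne j$. The effect of unequal diffusion constants is described by the identity
\begin{equation}\label{eq:C}
\begin{aligned}
C_i^\alpha(\theta)&:=\alpha_i\theta_i(L\theta)_i-\frac12\sum_jL_{ij}\alpha_j\theta_j^2\\
&\phantom{:}=\lambda_i\alpha_i\theta_i^2+\sum_{j\ne i}\frac{|L_{ij}|}{2\alpha_j}(\alpha_i\theta_i-\alpha_j\theta_j)^2 .
\end{aligned}
\end{equation}
If $LE'(0)=0$, the terms of $G_u$ containing $L$ add up to $\sum_ip_iC_i^\alpha(\theta)$. In that case $G_u\ge0$ for all $u$ if and only if
\begin{equation}\label{eq:Gscalar}
\lambda_ip_i+\beta_i\big(\tfrac32u_iE_i'-E_i\big)\ge\lambda u_i\qquad\text{for all $i$ and all }u_i>0 .
\end{equation}
Sufficiency follows from \eqref{eq:C}. For necessity, take $\theta=(1/\alpha_1,\dots,1/\alpha_n)$ and let $u_j\to0$ for $j\ne i$.

For power laws we also need the quadratic form
\[
T_m(a,b,c)=(m-1)(a+b+c)^2-\tfrac{m-1}m\big(\tfrac{d-1}da^2+ab\big)+\tfrac12b^2-ac .
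\]
Completing the square gives
\begin{equation}\label{eq:T}
\begin{gathered}
T_m=(m-1)\Big(a+b+c-\frac a{2(m-1)}\Big)^2+\chi_ma^2+\frac{ab}m+\frac{b^2}2,\\
\chi_m=\frac1m+\frac{m-1}{dm}-\frac1{4(m-1)} .
\end{gathered}
\end{equation}
Thus $T_m(\cdot,0,\cdot)\ge0$ if and only if $\chi_m\ge0$, which means $m\ge m_*$. For $m\ge2$ we have $\chi_m>1/(2m^2)$, so $T_m$ is positive definite.

\begin{proof}[Proof of Theorem~\ref{th:power}, assuming Theorem~\ref{th:main}]
With $C_i^\beta$ defined by the first line of \eqref{eq:C},
\[
B_u(a,\eta)=\sum_i\vartheta_i\Big(u_i^{m_i-2}T_{m_i}(u_ia_i,u_ib_i,c_i)+u_i^{m_i-1}C_i^\beta(\eta)\Big)-\lambda\,\eta\cdot H(u)\eta .
\]

(a) Condition \eqref{eq:Gscalar} reads $\lambda_i\vartheta_iu_i^{m_i-2}\ge\lambda$. It holds for some $\lambda$ exactly when every $i$ has $\lambda_i\ge0$ or $m_i=2$. If all $m_i\ge m_*$, then $B_u\ge0$ for $\lambda\le0$.

If $m_i<m_*$ for some $i$, then $m_i<2$. Since $T_{m_i}(1,0,0)>0$, there is $a_*$ with $T_{m_i}(a_*,0,1)<0$. Take $\eta=e_i/L_{ii}$, $a=a_*e_i/u_i$ and $u_j=1$ for $j\ne i$. Then $B_u(a,\eta)\to-\infty$ as $u_i\to0$, for every $\lambda$.

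(b) Necessity is \eqref{eq:Markov}. Conversely, $T_{m_i}$ is positive definite and $C_i^\beta(\eta)\ge-C\eta_i^2$ by \eqref{eq:C}. So both \eqref{eq:Gscalar} and $B_u\ge0$ follow from finitely many inequalities of the form $C^{-1}u_i^{m_i}-Cu_i^{m_i-1}\ge\lambda u_i$ with $\lambda\le0$. Since $m_i\ge2$, these hold for sufficiently negative $\lambda$.
\end{proof}

\begin{proposition}[Quadratic energies]\label{pr:KPP}
For the data \eqref{eq:KPPdata} and all $\delta_i\ge0$, inequality \eqref{eq:Hess} holds with the constant of Theorem~\ref{th:KPP}.
\end{proposition}

\begin{proof}
Here $p_i=u_i/w_i$, $E_i'=p_i-1$ and $\sum_i\int(\LL\Gamma)_i\dd x=0$. Dropping nonnegative terms in \eqref{eq:Qsep}, we obtain
\[
Q_u(\xi)\ge\sum_i\int\Big(\frac1{w_i}T_2(u_ia_i,u_ib_i,c_i)+p_iJ_i-\frac r2u_i\Gamma_i\Big)\dd x-r\int\Gamma_0\dd x,
\]
where
\begin{align*}
J_i&=b_ic_i+\alpha_i\nabla c_i\cdot\nabla\xi_i-\tfrac12(\LL\Gamma)_i\\
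&=\delta_i\big(\alpha_i|\rmD^2\xi_i|^2+r|\nabla\xi_i|^2\big)+\sum_lC_i^\alpha(\partial_l\xi)+\frac r2\sum_{j\ne i}|L_{ij}|(\xi_i-\xi_j)^2 .
\end{align*}
We have $\lambda_*=\min_i\lambda_i/w_i$, and an index with maximal $\alpha_i$ shows that $\lambda_*\le0$. Hence \eqref{eq:C} gives $p_iJ_i\ge\lambda_*u_i\Gamma_i$. The claim follows from $T_2\ge0$.
\end{proof}

\section{Proof of the characterization}

\subsection{Sufficiency of the conditions}

We use two facts about a lower semicontinuous functional that is bounded below and has dense domain in a metric space. A continuous curve satisfying \eqref{eq:EVI} is determined by its initial point \cite{AGS08,MS20}. If an $\mathrm{EVI}_\lambda$ flow exists, then \eqref{eq:cvx} holds along every geodesic \cite[Thm.~3.2]{DS08}. Both apply to $\E$ by \eqref{eq:E} and Lemma~\ref{le:reg}.

\begin{theorem}[Generation of the flow]\label{th:suff}
Let $\delta_i\ge0$ and assume \eqref{eq:E}, \eqref{eq:sep}, \eqref{eq:Markov} and \eqref{eq:Hess}. Then $\E$ has an $\mathrm{EVI}_\lambda$ flow on every $X=X_{\bar u}$. Its trajectories are distributional solutions, on $(0,\infty)\times\T$, of
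\begin{equation}\label{eq:PDE}
\partial_tu_i=\Delta\big(\delta_ip_i(u_i)+\alpha_iP_i(u_i)\big)-\beta_iu_iE_i'(u_i)-(LE'(u))_i .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: A linear perturbation.}
The reaction need not be Lipschitz at the vacuum, so positive solutions may die out in finite time. We perturb $E$ to prevent this.

Split $L$ into irreducible diagonal blocks. By \eqref{eq:Markov} and the Perron--Frobenius theorem, the smallest eigenvalue of each block has a positive eigenvector. Let $\psi\in\R^n$ equal this eigenvector on the invertible blocks and vanish on the singular ones. Then $L\psi\ge0$, with strict inequality on the invertible blocks. For $0<\varepsilon\le1$ put $E^\varepsilon(u)=E(u)-\varepsilon\psi\cdot u$.

Formula \eqref{eq:Qsep} is linear in $E$. For the energy $-\psi\cdot u$ it gives
\[
\sum_i\int\Big(-\tfrac12\beta_i\psi_iu_i\Gamma_i+\tfrac12(L\psi)_i\Gamma_i-\beta_i\psi_i\xi_i(\LL\xi)_i\Big)\dd x\ \ge\ -C_0N_u(\xi).
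\]
The last summand is controlled by $\int\Gamma_0(\xi)\dd x$, because $\psi$ is supported on blocks where $L$ is positive definite. Hence $E^\varepsilon$ satisfies \eqref{eq:Hess} with the constant $\lambda^\varepsilon=\lambda-C_0\varepsilon$.

\medskip
\emph{Step 2: Global positive solutions.}
The reaction term for $E^\varepsilon$ is
\[
F_i(u)=-\beta_iu_i(E_i'-\varepsilon\psi_i)-(Lp(u))_i+\big(\varepsilon L\psi-LE'(0)\big)_i .
\]
It is continuous on $\overline U$, smooth on $U$, and satisfies $\partial_jF_i\ge0$ for $j\ne i$.

We claim that solutions of $\dot y=F(y)$ starting in $U$ stay in $U$ for all times. They are bounded, since $E^\varepsilon(y)$ decreases. Suppose that $y$ first reaches $\partial U$ at a finite time $T$, and consider a block containing a vanishing component.

If the block is invertible, then $y_i(T)=0$ implies $F_i(y(T))>0$. If it is singular, let $z$ be its positive null vector, extended by zero. Then $\frac{\mathrm d}{\mathrm dt}z\cdot y\ge-Cz\cdot y$, so some component in the block is positive at time $T$. By irreducibility there are $i,j$ with $L_{ij}<0$ and $y_i(T)=0<y_j(T)$. Again $F_i(y(T))>0$. In both cases $y_i$ is increasing just before $T$, which contradicts $y_i(T)=0$.

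Now take smooth positive initial data for the parabolic system. By the comparison principle for cooperative systems, the local classical solution lies between two solutions of $\dot y=F(y)$. On bounded time intervals each component therefore solves a uniformly parabolic scalar equation with bounded right-hand side. The De Giorgi--Nash and Schauder estimates \cite{LSU68} show that the solution $S^\varepsilon_tu$ is global and smooth. It depends smoothly on the data and stays in $X$.

\medskip
\emph{Step 3: The Eulerian estimate.}
This step follows \cite{DS08}. Write $\Lambda=\lambda^\varepsilon$ and $\mathscr F=\E^\varepsilon-\inf\E^\varepsilon\ge0$. Let $(u^s)$ be a smooth positive curve in $X$, and set
\[
u(s,t)=S^\varepsilon_{st}u^s,\qquad v=\partial_su=\K(u)\xi,\qquad A=N_u(\xi).
\]
We use the notation \eqref{eq:Q} for $E^\varepsilon$, so that $\partial_tu=-sf$. The expression $A=2\langle v,\xi\rangle-N_u(\xi)$ is stationary in $\xi$. Hence
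\[
\tfrac12\partial_tA=-\langle f,\xi\rangle-s\langle\partial_sf,\xi\rangle+\tfrac s2\langle f,\Gamma(\xi)\rangle .
\]
Here $\langle f,\xi\rangle=\partial_s\mathscr F(u)$ and $\langle\partial_sf,\xi\rangle=\int(v\cdot\rmD^2E\,v+v\cdot g)\dd x$. By Step 1,
\[
\tfrac12\partial_tA+\partial_s\mathscr F(u)=-sQ_u(\xi)\le-\Lambda sA .
\]
Multiply by $e^{2\Lambda st}$ and integrate over $[0,1]\times[0,\tau]$. Put
\[
\iota(\tau)=\int_0^1e^{-2\Lambda s\tau}\dd s=1-\Lambda\tau+O(\tau^2).
\]
By Cauchy--Schwarz, $\D^2(u^0,S_\tau^\varepsilon u^1)\le\iota(\tau)\int_0^1e^{2\Lambda s\tau}A(s,\tau)\dd s$. Since $\mathscr F$ decreases along the flow, we get
\begin{equation}\label{eq:DS}
\begin{aligned}
\frac{\D^2(u^0,S_\tau^\varepsilon u^1)}{2\iota(\tau)}-\frac12\A(u(\cdot,0))
&+\int_0^\tau\big(e^{2\Lambda t}\mathscr F(S_t^\varepsilon u^1)-\mathscr F(u^0)\big)\dd t\\
&\le\Lambda^+\tau^2e^{2\Lambda^+\tau}\sup_s\mathscr F(u^s).
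\end{aligned}
\end{equation}

Let $u\in X$ be smooth and positive, and let $\nu\in X$ have finite energy. Regularize an action minimizer from $\nu$ to $u$ by Lemma~\ref{le:reg}, apply \eqref{eq:DS}, and let $\kappa\to0$. We can pass to the limit because $S^\varepsilon_tR_\kappa u\to S^\varepsilon_tu$ uniformly on $[0,\tau]\times\T$ and $\D$ is weakly lower semicontinuous.

If $\lambda\le0$, the right-hand side vanishes. If $\lambda>0$, we first carry out the whole proof with $\lambda$ replaced by $0$. This shows that $\E$ is convex, hence bounded, along the minimizer. So the right-hand side is $O(\tau^2)$ uniformly in $\kappa$. In both cases we divide by $\tau$, let $\tau\to0$, and use the semigroup property to obtain
\begin{equation}\label{eq:EVIeps}
\frac12\frac{\mathrm d^+}{\mathrm dt}\D^2(S_t^\varepsilon u,\nu)+\frac{\lambda^\varepsilon}2\D^2(S_t^\varepsilon u,\nu)\le\E^\varepsilon(\nu)-\E^\varepsilon(S_t^\varepsilon u)\qquad(t\ge0).
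\end{equation}
As the energy decreases, integration gives \eqref{eq:EVI} for $S^\varepsilon$, $\E^\varepsilon$ and $\lambda^\varepsilon$.

\medskip
\emph{Step 4: The limit $\varepsilon\to0$.}
For smooth positive $u$, the curve $S_t^\varepsilon u$ is locally Lipschitz for $\D$. Its mass is bounded uniformly in $t$ and $\varepsilon$, by superlinearity and energy decay. Let $\Theta(t)=\D^2(S_t^\varepsilon u,S_t^{\varepsilon'}u')$. Applying \eqref{eq:EVIeps} to each curve with the other as test point, the doubling argument of \cite[Lem.~4.3.4]{AGS08} gives
\[
\Theta'\le-(\lambda^\varepsilon+\lambda^{\varepsilon'})\Theta+C|\varepsilon-\varepsilon'|\qquad\text{a.e.}
\]
Taking $u=u'$ shows that $S_tu=\lim_{\varepsilon\to0}S_t^\varepsilon u$ exists, locally uniformly in $t$. Taking $\varepsilon=\varepsilon'$ shows that $\D(S_tu,S_tu')\le e^{-\lambda t}\D(u,u')$. By density and completeness, $S_t$ extends to $X$ with continuous trajectories. Inequality \eqref{eq:EVI} survives both limits by lower semicontinuity. The semigroup property follows from uniqueness.

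\medskip
\emph{Step 5: The equation.}
Every trajectory is a locally uniform $\D$-limit of classical solutions $u^k$ with parameters $\varepsilon_k\to0$. Fix $0<t_0<T$. By \eqref{eq:EVI} with $\nu=\bar u$, their energies are bounded on $[t_0,T]$. So the $u^k$ are equi-integrable, and the energy identity gives
\begin{equation}\label{eq:diss}
\int_{t_0}^TN_{u^k}\big(E'(u^k)-\varepsilon_k\psi\big)\dd t\le C .
\end{equation}
For each $R>1$, the truncation of $u_i^k$ to $[1/R,R]$ is thus bounded in $L^2(t_0,T;H^1)$. Hence $u^k-\varrho_\kappa*u^k\to0$ in $L^1((t_0,T)\times\T)$ as $\kappa\to0$, uniformly in $k$. Together with weak convergence at each time, this gives strong convergence in $L^1$, and a.e.\ convergence along a subsequence.

By \eqref{eq:diss}, $LE'(u^k)$ and $\delta_i\nabla p_i(u_i^k)$ are bounded in $L^2$, the terms $\beta_iu_i^kE_i'(u_i^k)$ are equi-integrable, and $\nabla P_i(u_i^k)$ is bounded in $L^2(t_0,T;L^1)$. At each time $u_i^k\le C$ on half of $\T$. The Poincar\'e--Sobolev inequality therefore bounds $\delta_ip_i(u_i^k)$ and $P_i(u_i^k)$ in $L^q$ for some $q>1$. Vitali's theorem gives \eqref{eq:PDE}.
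\end{proof}

\subsection{Necessity of the conditions}

\begin{theorem}[From the Hessian inequality to the criterion]\label{th:nec}
Let $\delta=0$ and assume \eqref{eq:E} and \eqref{eq:Hess}. Then condition (iv) of Theorem~\ref{th:main} holds.
\end{theorem}

\begin{proof}
In Steps 1 and 3 we use \eqref{eq:Q} together with
\begin{equation}\label{eq:fGamma}
-\frac12\int f\cdot\Gamma\dd x=-\frac12\int\Big(\sum_i\alpha_iu_i\nabla[\partial_iE(u)]\cdot\nabla\Gamma_i+E'(u)\cdot H(u)\Gamma\Big)\dd x .
\end{equation}
There the test functions depend only on $x_1$, and $\omega\in2\pi\mathbb N$ tends to infinity.

\medskip
\emph{Step 1: No cross-diffusion.}
Fix $u^*\in U$, $z\in\R^n$ and an index $k$. Put $\Sigma=\rmD^2E(u^*)$ and $\phi=\sin2\pi x_1$, and take
\[
u=u^*+\omega^{-1/2}z\sin\omega x_1,\qquad
\xi=\Big(\phi+\omega^{-3/2}\frac{z_k}{u_k^*}\,\phi'\cos\omega x_1\Big)e_k .
\]
Then $\partial_{x_1}\xi_k=\phi'+O(\omega^{-1/2})$ and $\partial_{x_1}^2\xi_k=-\omega^{1/2}(z_k/u_k^*)\phi'\cos\omega x_1+O(1)$. The terms of order $\omega^{1/2}$ in $\dv(u_k\nabla\xi_k)$ cancel. Thus $v=O(1)$, while $g=O(\omega^{1/2})$. The only contribution of order $\omega$ to $Q_u(\xi)$ comes from the term $i=k$ in \eqref{eq:fGamma}, and
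\[
\omega^{-1}Q_u(\xi)\to\tfrac12\alpha_k^2\,z_k(\Sigma z)_k\int|\phi'|^2\dd x .
\]
Since $N_u(\xi)$ is bounded, $z_k(\Sigma z)_k\ge0$ for all $z$. This forces $\Sigma_{kj}=0$ for $j\ne k$. Hence $E=\sum_iE_i(u_i)$, and we may normalize $E_i(0)=0$.

\medskip
\emph{Step 2: Choice of small densities.}
By the mean value theorem there is $\sigma_i=\sigma_i(\varepsilon)\in[\varepsilon,2\varepsilon]$ with $\varepsilon E_i''(\sigma_i)=p_i(2\varepsilon)-p_i(\varepsilon)$. Also $0\le P_i(\sigma_i)\le\sigma_ip_i(\sigma_i)$. Since $p_i$ is continuous and $p_i(0)=0$,
\begin{equation}\label{eq:small}
E_i''(\sigma_i)=o(1/\varepsilon),\qquad p_i(\sigma_i)=o(1),\qquad P_i(\sigma_i)=o(\varepsilon)\qquad\text{as }\varepsilon\to0 .
\end{equation}

\medskip
\emph{Step 3: No catalysis.}
Fix $j\ne k$ and take
\[
\xi=(1+\omega^{-1}\sin\omega x_1)e_k,\qquad u_j=2+\sin\omega x_1,\qquad u_k=\sigma_k(1/\omega),
\]
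with all other densities equal to $1$. As $u_k\Delta\xi_k=O(1)$, we have $v=O(1)$. So $v\cdot\rmD^2E\,v=o(\omega)$ by \eqref{eq:small}. For each $i$, one of $u_i$ and $\xi_i$ is constant, so $g=O(1)$. Since $\Gamma_j=(H_j)_{kk}\xi_k^2$, formula \eqref{eq:fGamma} gives
\[
Q_u(\xi)=-\omega\,\alpha_j(H_j)_{kk}\int P_j'(u_j)\,\xi_k\cos^2\omega x_1\dd x+o(\omega).
\]
The integral is bounded below by a positive constant, and $N_u(\xi)$ is bounded. Hence $(H_j)_{kk}=0$ for all $k\ne j$. As $H_j$ is positive semidefinite, $H_j=\beta_je_j\otimes e_j$. This proves \eqref{eq:sep}.

\medskip
\emph{Step 4: Kinks in a thin layer of low density.}
Proposition~\ref{pr:Q} now gives $\int\Phi(u,\xi)\dd x\ge0$. The integrand contains no derivatives of $u$. By dominated convergence, the inequality extends to measurable $u$ with values in a compact subset of $U$.

Fix $u^*\in U$ and a cubic grid on $\T$. Let $\xi$ be continuous and equal to a polynomial of degree at most two on each cube. We claim that
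\begin{equation}\label{eq:broken}
\int\Phi(u^*,\xi)\dd x\ge0,
\end{equation}
where the derivatives of $\xi$ are taken inside the cubes and the kinks are ignored.

The functions $\xi^\varepsilon=\varrho_\varepsilon*\xi$ are bounded in $C^1$ and satisfy $|\rmD^2\xi^\varepsilon|\le C/\varepsilon$. Let $Y_\varepsilon$ be the $\varepsilon$-neighborhood of the faces of the grid, so that $|Y_\varepsilon|\le C\varepsilon$. Put $u^\varepsilon=\sigma(\varepsilon)$ on $Y_\varepsilon$ and $u^\varepsilon=u^*$ elsewhere. On $Y_\varepsilon$ the products $u^\varepsilon_i\Delta\xi_i^\varepsilon$ are bounded, and \eqref{eq:small} gives
\[
|\Phi(u^\varepsilon,\xi^\varepsilon)|\le C\sum_i\Big(1+E_i''(\sigma_i)+\frac{P_i(\sigma_i)}{\varepsilon^2}+\frac{p_i(\sigma_i)}\varepsilon\Big)=o(1/\varepsilon).
\]
So the integral over $Y_\varepsilon$ tends to zero. Outside $Y_\varepsilon$, the difference $\xi^\varepsilon-\xi$ and its first two derivatives tend to zero uniformly. This proves \eqref{eq:broken}.

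\medskip
\emph{Step 5: The pointwise inequalities.}
Let $1/h\in\mathbb N$ and use the grid of mesh $h/2$. For $\theta\in\R^n$ take $\xi=\theta\,\dist(x_1,h\mathbb Z)$. Then $\Phi(u^*,\xi)=G_{u^*}(\theta)+O(h^2)$ almost everywhere. For $a,\eta\in\R^n$ take
\[
\xi_i=\eta_i-\frac{a_i}{2d\alpha_i}\dist(x,h\mathbb Z^d)^2 .
\]
Inside the cubes, $\rmD^2\xi_i$ is a multiple of the identity, $-\alpha_i\Delta\xi_i=a_i$, and $\nabla\xi=O(h)$. Thus $\Phi(u^*,\xi)=B_{u^*}(a,\eta)+O(h^2)$. Letting $h\to0$ in \eqref{eq:broken} gives $G_{u^*}\ge0$ and $B_{u^*}\ge0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{le:short} and Theorem~\ref{th:nec} give (i)$\Rightarrow$(iv). If (iv) holds, then \eqref{eq:Markov} follows from Lemma~\ref{le:Markov}, and \eqref{eq:Hess} follows from \eqref{eq:Phi} and $P_i\ge0$. Theorem~\ref{th:suff} then gives (iii) and the equation. The implication (iii)$\Rightarrow$(ii) is \cite[Thm.~3.2]{DS08}. Finally, (ii)$\Rightarrow$(i) holds because $X_{\bar u}$ is geodesic.
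\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:KPP}]
The data \eqref{eq:KPPdata} satisfy \eqref{eq:E}, \eqref{eq:sep} and \eqref{eq:Markov}, with $LE'(0)=0$. Proposition~\ref{pr:KPP} and Theorem~\ref{th:suff} give the flow, and hence convexity along every geodesic. If $r=0$ and $\delta=0$, then Theorem~\ref{th:main} and \eqref{eq:Gscalar} show that every admissible $\lambda$ satisfies $\lambda\le\min_i\lambda_i/w_i=\lambda_*$.
\end{proof}

\end{document}
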